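\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OZ}{\vec{\mathbb Z}}
\newcommand{\0}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{The critical frog model after its explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the critical frog model, a moving particle wakes all sleeping particles in each critical percolation cluster that it visits. Junge proved that on $\Z^2$, with four particles per site, infinitely many sites are activated in finite time. We prove that on $\Z^d$, for every $d\ge2$ and already with one particle per site, the explosion is felt everywhere at once: the activated set is finite before the explosion and has positive density at every later time. This density is a deterministic function of the time since the explosion, and the activation time of a distant site converges in law. With $m$ particles per site, activating a whole box of radius $n$ takes time $(\frac{2}{\pi m}+o(1))\log n\log\log n$ in the plane, and time of order $\log n$ in higher dimensions. On trees and the oriented plane the density stays zero. A main ingredient is that first passage percolation on a transitive graph of polynomial growth has at most one point at infinity.
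\end{abstract}

\maketitle

\section{Introduction}

The frog model is a system of random walks with the reaction $A+B\to2A$: active frogs move, and wake the sleeping frogs that they meet. On $\Z^d$ the activated region grows linearly and has a limiting shape \cite{AMP,RS}. This paper concerns a variant that reaches infinity in finite time. We ask how much of space it occupies once it has done so.

Open each edge of a graph $G$ independently with probability $p$. Let $\theta(p)$ be the probability that an infinite open path starts at the root $\0$, and let $p_c=\inf\{p:\theta(p)>0\}$. In the \emph{critical frog model} $\mathrm{CFM}(G,m)$ we take $p=p_c$ and put $m$ sleeping frogs at every site. Active frogs perform independent rate-one simple random walks. A visit to a site activates its whole open cluster, and the cluster of $\0$ is activated at time zero.

Junge \cite{Junge} introduced this process, motivated by a question of Beckman, Dinan, Durrett, Huo and Junge \cite{BMF} on the rate of expansion of a Brownian frog model at criticality. His main theorem is that infinitely many sites are activated in finite time in three cases: on $\Z^2$ with $m=4$; on the oriented lattice $\OZ^2$ with $m=2$, under an unproved hypothesis on a critical exponent; and on the $d$-ary tree $\mathbb T_d$ with $m=1$. He conjectured the same for $\Z^d$ and $\OZ^d$ with $d\ge2$ and $m=1$.

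Explosion only requires one infinite chain of activations, so it does not say when a given distant site is reached. For first passage percolation on scale-free spatial graphs, Komj\'athy and Lodewijks \cite{KL} proved that the passage time between distant points converges to a sum of two independent explosion times. Those graphs have hubs of very large degree. In planar critical first passage percolation, studied in \cite{Zhang,DLW}, open circuits join different routes to infinity. Neither mechanism is available on $\Z^d$ for $d\ge3$. Nor is there an infinite critical cluster to use, according to the recent preprint \cite{OAI}; our proofs do not depend on that result.

\subsection{Results}

A \emph{transitive graph} will mean an infinite, connected, locally finite, unoriented, vertex-transitive graph. On $\OZ^d$, frogs and open paths follow the orientation. We write $B_n(x)$ for the ball of radius $n$ about $x$, $B_n=B_n(\0)$, and $\Lambda_n=[-n,n]^d\cap\Z^d$.

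Sample all walks in advance. Let $h(x,y)$ be the first time that one of the $m$ walks from $x$ is at $y$. Put $\tau(x,y)=0$ if an open edge leads from $x$ to $y$, and $\tau(x,y)=h(x,y)$ otherwise. A \emph{chain} is a finite sequence of distinct sites $x_0,\dots,x_n$, and its cost is $\sum_i\tau(x_{i-1},x_i)$. Let $T(x,y)$ be the infimum of the costs of chains from $x$ to $y$. For sets, let $T(A,B)=\inf_{x\in A,y\in B}T(x,y)$. The activated set at time $t$ is
\[
\xi_t=\{x:T(\0,x)\le t\}.
\]
Thus, even after an explosion, only finite chains starting at $\0$ are used to activate sites. Define
\[
\zeta(x)=\liminf_{y\to\infty}T(x,y),\qquad \sigma(x)=\liminf_{y\to\infty}T(y,x).
\]
The \emph{explosion time} is $\zeta=\zeta(\0)$: the set $\xi_t$ is finite for $t<\zeta$ and infinite for $t>\zeta$. The variable $\sigma=\sigma(\0)$ is the time needed to come back from infinity. Let $g(s)=P(\sigma\le s)$.

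\begin{thm}\label{thm:main}
Consider $\mathrm{CFM}(\Z^d,m)$ with $d\ge2$ and $m\ge1$. Then $\zeta$ and $\sigma$ are almost surely finite, and the following hold.
\begin{enumerate}[(i)]
\item Almost surely, for all $t\ge0$,
\[
\lim_{n\to\infty}\frac{|\xi_t\cap\Lambda_n|}{|\Lambda_n|}=g(t-\zeta).
\]
\item For all sufficiently small $s>0$,
\[
1-e^{-s/(4d)}\le g(s)\le e\,\theta(p_c+8ms).
\]
In particular, $\xi_t$ has positive density for every $t>\zeta$.
\item As $|x|\to\infty$, the pair $(\zeta,\,T(\0,x)-\zeta)$ converges in law to $(\zeta,\sigma')$, where $\sigma'$ is a copy of $\sigma$ independent of $\zeta$.
\end{enumerate}
\end{thm}

For $d\ge11$ it is known that $\theta(p)\le C(p-p_c)$ when $p\ge p_c$ \cite{FH}, so the bounds in (ii) then have the same order. The next result takes the place of a shape theorem. Let $\gamma_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point.

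\begin{thm}\label{thm:box}
In $\mathrm{CFM}(\Z^d,m)$, let $\mathcal T_n=\max_{x\in\Lambda_n}T(\0,x)$. Almost surely,
\[
\lim_{n\to\infty}\frac{\mathcal T_n}{\log n\,\log\log n}=\frac2{\pi m}\qquad\text{if }d=2,
\]
and, for a finite constant $C=C(d)$,
\[
\frac d{m\gamma_d}\le\liminf_{n\to\infty}\frac{\mathcal T_n}{\log n}\le\limsup_{n\to\infty}\frac{\mathcal T_n}{\log n}\le C\qquad\text{if }d\ge3.
\]
\end{thm}

Both theorems rest on part (ii) of the following result. Part (i) contains Junge's conjecture. Part (iii) shows that Theorem \ref{thm:main} has no analogue on the other two graphs in his theorem.

\begin{thm}\label{thm:graphs}
Consider $\mathrm{CFM}(G,m)$ with $m\ge1$, and let $d\ge2$. The following hold almost surely.
\begin{enumerate}[(i)]
\item If $G=\OZ^d$, then $\zeta<\infty$. If $G$ is transitive with $p_c<1$, then $\zeta<\infty$ and $\sigma<\infty$.
\item If $G$ is transitive with polynomial volume growth and $p_c<1$, then
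\begin{equation}\label{eq:key}
T(x,y)\le\zeta(x)+\sigma(y)\qquad\text{for all }x,y.
\end{equation}
\item If $G=\mathbb T_d$ or $\OZ^2$, then $|\xi_t\cap B_n|/|B_n|\to0$ for every $t$.
\end{enumerate}
\end{thm}

Three questions remain open here: the constant in Theorem \ref{thm:box} for $d\ge3$, where we expect the lower bound to be correct; the order of $g$ near zero for $d\le10$; and the density on $\OZ^d$ for $d\ge3$. The planar upper bound in Theorem \ref{thm:box} uses a recent preprint of Can, Kubota and Nakajima \cite{CKN}, which is needed nowhere else. The time scales in that theorem also govern the susceptibility of the frog model on tori \cite{BFHM}.

\subsection{Critical first passage percolation}

Give the edges i.i.d.\ weights $t_e\in[0,\infty)$. The \emph{time} of a path is the sum of its weights, and $D(x,y)$ is the infimum of the times of paths from $x$ to $y$. A \emph{ray} is an infinite self-avoiding path. Let $\rho(x)$ be the infimum of the times of rays from $x$. By compactness, $\rho(x)=\lim_nD(x,B_n^c)$.

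The \emph{critical exponential weights} are $t_e=0$ on the $p_c$-open edges and $t_e=X_e$ on the others. Here the $X_e$ are mean-one exponential variables, independent of each other, of the percolation and of the frogs.

\begin{thm}\label{thm:fpp}
\leavevmode
\begin{enumerate}[(i)]
\item Let $G$ be transitive with $p_c<1$, or $\OZ^d$ with $d\ge2$. For the critical exponential weights, $P(\rho(\0)>t)\le e^{-t}$ for all $t\ge0$.
\item Let $G$ be transitive with polynomial volume growth. For any weight distribution with $P(t_e=0)>0$, almost surely $D(x,y)\le\rho(x)+\rho(y)$ for all $x,y$.
\end{enumerate}
\end{thm}

Part (i) adapts the sharpness argument of Duminil-Copin and Tassion \cite{DT}, with time in the role of the percolation parameter. Part (ii) says that all rays of finite time have the same limit in the metric completion. We prove it by counting trifurcations, as Burton and Keane \cite{BK} do. Our three branches are far apart but not disconnected, so their counting lemma does not apply. We replace it with a count based on Awerbuch's ball-growing procedure \cite{Awe}.

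This argument needs a symmetric metric, and $T$ is not symmetric. We therefore first prove \eqref{eq:key} after adding very slow two-way edges to the frog model. We then show that these edges help less than an arbitrarily small increase in the jump rate.

\subsection{Organization}

Section \ref{sec:explosions} compares the frog model with first passage percolation and proves Theorem \ref{thm:graphs}(i). Section \ref{sec:after} proves the remaining results about frogs. Section \ref{sec:fpp} proves Theorem \ref{thm:fpp} and does not use the other sections. Positive constants $c,C$ may change from line to line.

\section{Explosions}\label{sec:explosions}

In this section $G$ is transitive with $p_c<1$, or $\OZ^d$ with $d\ge2$, and $\Delta$ is the number of edges leaving a site. Until Section \ref{sec:fpp}, $D$ and $\rho$ refer to the critical exponential weights.

Let $w=(w(x,y))_{x\ne y}$ be a random array with values in $[0,\infty]$, independent of the percolation. Define $T_w$ as we defined $T$, with $w$ in place of $h$. Then $T=T_h$ and $D=T_X$, where $X(x,y)=X_e$ if an edge $e$ leads from $x$ to $y$, and $X(x,y)=\infty$ otherwise.

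The first lemma is a version, for passage times, of the comparisons of McDiarmid \cite{McD} and Kuulasmaa \cite{Kuu}. M\"onch and Klippel \cite{MK} recently used such a comparison to trade lifespan against density for frogs.

\begin{lemma}\label{lem:replace}
Fix $t>0$ and sets of sites $A,B$.
\begin{enumerate}[(i)]
\item Suppose that each of $w,w'$ has independent rows. Suppose also that for every $x$ and every function $b$ with values in $[0,t]$,
\[
P(w(x,y)<b(y)\text{ for some }y)\le P(w'(x,y)<b(y)\text{ for some }y).
\]
Then $P(T_w(A,B)<t)\le P(T_{w'}(A,B)<t)$.
\item Let $G$ be unoriented, $r>0$, and $w$ independent of $X$. The probability $P(T_{w\wedge(X/r)}(A,B)<t)$ is unchanged if the two orientations of each edge $e$ receive independent copies of $X_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence we may restrict all chains to a finite set. We change one row, or one edge, at a time and condition on everything else. Let $T^\circ$ be the passage time when the variables being changed are set to $\infty$. If $T^\circ(A,B)<t$, they are irrelevant, so suppose that $T^\circ(A,B)\ge t$.

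In (i), when row $x$ is changed, the event occurs exactly if some entry $(x,y)$ is less than $b(y)=(t-T^\circ(A,x)-T^\circ(y,B))^+$. The hypothesis applies.

In (ii), for the edge $uv$, the numbers $T^\circ(A,u)+T^\circ(v,B)$ and $T^\circ(A,v)+T^\circ(u,B)$ have sum at least $2t$ by the triangle inequality. So at most one of them is less than $t$, and the event depends on only one orientation.
\end{proof}

For an edge from $x$ to $y$, let $J(x,y)$ be the time of the first jump of the first frog of $x$, provided this jump goes to $y$ and occurs before time $1$. Otherwise let $J(x,y)=1$. For all other pairs, let $J(x,y)=\infty$. Also write $T^{(r)}=T_{h\wedge(X/r)}$.

\begin{lemma}\label{lem:compare}
For all $t>0$ and all sets $A,B$:
\begin{enumerate}[(i)]
\item $P(2\Delta D(A,B)<t)\le P(T_J(A,B)<t)$.
\item If $0<\delta<1$ and $r=\delta e^{-2mt}/\Delta^2$, then
\[
P(T^{(r)}(A,B)<t)\le P(T(A,B)<(1+\delta)t).
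\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:replace}(ii), we may assume that $X$ has independent rows. We verify the hypothesis of Lemma \ref{lem:replace}(i). Fix $x$ and $b$. Let $\beta=b(y^*)$ be the largest value of $b$ on the $\Delta$ sites to which a frog at $x$ can jump.

(i) Take $w=2\Delta X$ and $w'=J$. If $\beta>1$, the probability for $w'$ is one. Otherwise it equals $\sum_y(1-e^{-b(y)})/\Delta$, the sum being over these $\Delta$ sites. This is at least $\sum_yb(y)/(2\Delta)$, which bounds the probability for $w$.

(ii) Take $w=h\wedge(X/r)$ and $w'=h/(1+\delta)$, so that $T_{w'}=T/(1+\delta)$. Let $\mathcal E$ be the event that $h(x,y)<b(y)$ for some $y$. The probability for $w$ is at most $P(\mathcal E)+\Delta r\beta$.

Now consider the event that the frogs of $x$ make exactly one jump in total during $[0,2t]$, and that it goes to $y^*$ at a time in $(\beta,(1+\delta)\beta)$. This event has probability $m\delta\beta e^{-2mt}/\Delta\ge\Delta r\beta$. It is disjoint from $\mathcal E$ and implies $w'(x,y^*)<b(y^*)$. Hence the probability for $w'$ is at least $P(\mathcal E)+\Delta r\beta$.
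\end{proof}

A chain of $J$-cost less than $1$ uses only open edges and actual jumps. Apply Lemma \ref{lem:compare}(i) to $\{\0\}$ and $B_n^c$, let $n\to\infty$, and use Theorem \ref{thm:fpp}(i). This gives
\begin{equation}\label{eq:small}
P(\zeta\le t)\ge1-e^{-t/(2\Delta)},\qquad 0<t\le1.
\end{equation}
If $G$ is unoriented, exchanging the two sets gives the same bound for $\sigma$.

Call a random set of sites a \emph{factor} if it is a function of the edge variables and walks that commutes with the automorphisms of $G$.

\begin{lemma}\label{lem:mix}
Let $V$ be a factor with $q=P(\0\in V)>0$. For finitely supported functions $f$ with values in $[0,1]$,
\[
P\Big(\sum_{z\in V}f(z)\le\frac q2\sum_zf(z)\Big)\longrightarrow0\quad\text{uniformly as }\sum_zf(z)\to\infty.
\]
\end{lemma}

\begin{proof}
Approximate $\{\0\in V\}$ by an event depending on finitely many edge variables and walks. This shows that for each $\eta>0$ there is $R$ such that the indicators of $z\in V$ and $z'\in V$ have covariance at most $\eta$ when $z'\notin B_R(z)$. The variance of $\sum_{z\in V}f(z)$ is then at most $|B_R|\sum f+\eta(\sum f)^2$. Apply Chebyshev's inequality.
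\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(i)]
By \eqref{eq:small} and Lemma \ref{lem:mix}, the set $V=\{z:\zeta(z)<1\}$ almost surely meets any fixed infinite set. Define $V'$ in the same way with the frogs of $\0$ removed. With positive probability, independently of $V'$, these frogs do not move by time $1$, and then $V'=V$. So $V'$ also almost surely meets any fixed infinite set. The range of a frog from $\0$ is infinite and independent of $V'$. It therefore contains some $z\in V'$, and $\zeta\le T(\0,z)+1<\infty$.

Now let $G$ be unoriented, and let $a(z)$ be the probability that a walk from $z$ ever visits $\0$. Then $\sum_za(z)=\infty$. This is clear if the walk is recurrent. Otherwise it follows from the symmetry of the Green function, whose row sums are infinite.

Let $V''$ be the set of $z$ such that $\sigma(z)<1$ and the first frog of $z$ does not move by time $1$. Since $\sigma(z)$ does not depend on the frogs of $z$, we have $P(\0\in V'')>0$. Lemma \ref{lem:mix} gives $\sum_{z\in V''}a(z)=\infty$ almost surely. The set $V''$ is determined by the percolation and the walks up to time $1$. By the Markov property and the Borel--Cantelli lemma, a frog from some $z\in V''$ visits $\0$. Hence $\sigma\le\sigma(z)+T(z,\0)<\infty$.
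\end{proof}

\section{Results after the explosion}\label{sec:after}

\subsection{Returning from infinity}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(ii)]
We first show that any large set is likely to have a fast exit to infinity. Fix $\eps>0$. For a finite set $S$, let $N(S)$ be the number of edges $uv$ such that $u\in S$ and $v$ starts a ray of time less than $\eps$ that avoids $S$. Which edges are counted depends only on edges not meeting $S$.

If all the counted edges have weight at least $\eps$, then no ray from $S$ has time less than $\eps$, as one sees from its last exit from $S$. Therefore
\[
E\big[((1-p_c)e^{-\eps})^{N(S)}\big]\le P(\rho(z)\ge\eps\text{ for all }z\in S).
\]
By Theorem \ref{thm:fpp}(i) and Lemma \ref{lem:mix}, the right side tends to zero uniformly as $|S|\to\infty$. So $N(S)\to\infty$ in probability. If $\mathcal E(S)$ is the event that $X_e<\eps$ for at least one counted edge, it follows that
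\begin{equation}\label{eq:exit}
\sup_{|S|=n}P(\mathcal E(S)^c)\longrightarrow0.
\end{equation}

Next we apply this to sets found by the frogs. Fix $x$ and $a>0$, enumerate the sites, and put $S_1=\{x\}$. To obtain $S_{n+1}$, add to $S_n$ the first site $z\notin S_n$ that ends a chain from $x$ of cost less than $a$ whose other sites all lie in $S_n$. Stop if there is no such site. If $\zeta(x)<a$, the procedure never stops: some chain from $x$ of cost less than $a$ leaves $S_n$, and its first site outside $S_n$ qualifies.

The event $\{S_n=S\}$ depends only on the walks and on the states of the edges meeting $S$. It is thus independent of $\mathcal E(S)$. By \eqref{eq:exit}, almost surely on $\{\zeta(x)<a\}$ there is a site $z$ with $T(x,z)<a$ and $\rho(z)<2\eps$. The same argument applies to chains ending at $y$. Almost surely on $\{\sigma(y)<b\}$, it gives a site $z'$ with $T(z',y)<b$ and $\rho(z')<2\eps$.

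Theorem \ref{thm:fpp}(ii) gives $D(z,z')<4\eps$, so $T^{(r)}(x,y)\le a+4\eps/r+b$. Taking $a,b,\eps$ rational, we conclude that almost surely, for every $r>0$,
\[
T^{(r)}(x,y)\le Y:=\min\{T(x,y),\,\zeta(x)+\sigma(y)\}.
\]
By Lemma \ref{lem:compare}(ii), $P(Y<t)\le P(T(x,y)<(1+\delta)t)$ for all $t>0$ and $0<\delta<1$. Hence $P(Y\le s)\le P(T(x,y)\le s)$ for all $s\ge0$. Since $Y\le T(x,y)$, the two variables are almost surely equal. This is \eqref{eq:key}.
\end{proof}

\subsection{The density of activated sites}

For upper bounds on the density we compare with slightly supercritical percolation. The proof uses a differential inequality in the manner of Aizenman and Grimmett \cite{AG}. Write $P_p(A\to B)$ for the probability of an open path from $A$ to $B$ at parameter $p$.

\begin{lemma}\label{lem:upper}
Let $G$ be $\Z^d$, $\OZ^d$ or $\mathbb T_d$, with $d\ge2$. For all sufficiently large $\lambda$, all $t\ge0$ and all sets $A,B$,
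\[
P(T(A,B)\le t)\le e^{\lambda t}P_{p_c+8m/\lambda}(A\to B).
\]
\end{lemma}

\begin{proof}
Give each frog an independent exponential lifetime of rate $\lambda$, and open every edge that it crosses during its life. A chain uses each frog at most once, so a chain of cost $s$ yields an open path with conditional probability at least $e^{-\lambda s}$. The enlarged configuration thus connects $A$ to $B$ with probability at least $Ee^{-\lambda T(A,B)}$.

It suffices to bound this connection probability by $P_{p_c+8m/\lambda}(A\to B)$. By monotone convergence we may use only finitely many frogs, and consider the event $\mathcal A$ of a connection within a finite subgraph. Let $\omega$ be percolation with parameter $p\ge p_c$, enlarged by the edges of each frog independently with probability $s$. Put
\[
\psi(p,s)=P(\omega\in\mathcal A),\qquad \pi(e)=P(\omega\notin\mathcal A,\ \omega\cup\{e\}\in\mathcal A).
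\]
Russo's formula gives $\partial_p\psi\ge\sum_e\pi(e)$. Similarly, $\partial_s\psi$ is the sum over frogs of the probability that $\mathcal A$ fails without that frog and holds with it.

Let $\omega'$ be the configuration without a given frog, and add the successive edges $e_1,e_2,\dots$ of this frog one at a time. Given these edges, the probability that $\mathcal A$ first occurs at step $j$ is at most
\[
p_c^{-(j-1)}P(\omega'\notin\mathcal A,\ \omega'\cup\{e_j\}\in\mathcal A)\le2p_c^{-(j-1)}\pi(e_j).
\]
The first bound holds because $e_1,\dots,e_{j-1}$ are all open in the underlying percolation with probability at least $p_c^{j-1}$. The second holds because a frog dies before moving with probability at least $1/2$.

A frog makes at least $j$ steps with probability $(1+\lambda)^{-j}$. At most $2(2d)^{j-1}$ walks of length $j$ end by crossing a given edge. For large $\lambda$ we obtain
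\[
\partial_s\psi\le\sum_e\pi(e)\sum_{j\ge1}\frac{4m(2d/p_c)^{j-1}}{(1+\lambda)^j}\le\frac{8m}\lambda\,\partial_p\psi.
\]
Integrating along a line segment gives $\psi(p_c,1)\le\psi(p_c+8m/\lambda,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness was proved in Theorem \ref{thm:graphs}(i). The lower bound in (ii) is \eqref{eq:small} for $\sigma$. For the upper bound, apply Lemma \ref{lem:upper} with $t=s$, $\lambda=1/s$, $A=B_n^c$ and $B=\{\0\}$, and let $n\to\infty$.

For (i) and (iii) we need an approximate converse to \eqref{eq:key}. Let $\zeta_R=T(\0,B_R^c)$ and $\sigma_R(x)=T(B_R(x)^c,x)$. These increase to $\zeta$ and $\sigma(x)$ as $R\to\infty$. For integers $R,k$, let $H$ consist of $B_R$ and all $z$ with $\tau(u,z)<k$ for some $u\in B_R$. This set is almost surely finite.

Suppose that $B_R(x)$ misses $H$. On a chain from $\0$ to $x$ of cost less than $k$, the first site outside $B_R$ lies in $H$, and so outside $B_R(x)$. Splitting the chain there shows that, for all but finitely many $x$,
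\begin{equation}\label{eq:sandwich}
\min\{\zeta_R+\sigma_R(x),\,k\}\le T(\0,x)\le\zeta+\sigma(x).
\end{equation}

The fields $\sigma(\cdot)$ and $\sigma_R(\cdot)$ are stationary and ergodic. Let $g_R$ be the distribution function of $\sigma_R(\0)$. By the ergodic theorem and the Glivenko--Cantelli argument, the empirical distribution functions of these fields over $\Lambda_n$ almost surely converge uniformly to $g$ and $g_R$. Take $k>t$ in \eqref{eq:sandwich}. Simultaneously for all $t$, the lower density of $\xi_t$ is at least $g(t-\zeta)$ and its upper density is at most $g_R(t-\zeta_R)$. For numbers $z_R\uparrow z$, the events $\{\sigma_R(\0)+z_R\le t\}$ decrease to $\{\sigma+z\le t\}$. Hence $g_R(t-\zeta_R)\downarrow g(t-\zeta)$, which proves (i).

The law of $(\sigma(x),\sigma_R(x))$ does not depend on $x$. So \eqref{eq:sandwich}, with $R$ and $k$ large, also shows that $T(\0,x)-\zeta-\sigma(x)\to0$ in probability. Since the underlying product measure is mixing, $(\zeta,\sigma(x))$ converges in law to $(\zeta,\sigma')$. This proves (iii).
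\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(iii)]
It suffices to treat integer $t$. Take $\lambda$ large and put $p=p_c+8m/\lambda<1$. On $\mathbb T_d$, Lemma \ref{lem:upper} bounds the expected fraction of level $n$ that lies in $\xi_t$ by $e^{\lambda t}p^n$. This is summable, so the fraction tends to zero almost surely.

On $\OZ^2$ we use two facts from \cite{Dur} about the edge speed $\alpha(p)$. First, $\alpha(p)\downarrow0$ as $p\downarrow p_c$. Second, for $a>\alpha(p)$, the $P_p$-probability of an open path from $\0$ to $\{x:x_1+x_2=n,\ |x_1-x_2|>an\}$ decays exponentially in $n$. By Lemma \ref{lem:upper} and the Borel--Cantelli lemma, for each $a>0$ all but finitely many $x\in\xi_t$ satisfy $|x_1-x_2|\le a(x_1+x_2)$. Let $a\downarrow0$.
\end{proof}

\subsection{Activating a box}

By \eqref{eq:key}, the upper bounds in Theorem \ref{thm:box} reduce to a tail estimate for $\sigma$. First jumps provide a path from infinity with a few gaps. We repair the gaps with the later motion of the frogs, making detours around bad regions as Antal and Pisztora do in \cite{AP}.

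We use two external results. A set is \emph{$*$-connected} if it is connected when sites at $\ell^\infty$-distance one are considered adjacent.
\begin{enumerate}[(A)]
\item (Kesten; see \cite{Timar}.) Let $\mathcal C\subset\Z^d$ be finite and $*$-connected. Let $\partial\mathcal C$ be the set of sites that are $*$-adjacent to $\mathcal C$ and start a nearest-neighbor ray avoiding $\mathcal C$. Then $\partial\mathcal C$ is nearest-neighbor connected.
\item (\cite[Theorem 1.1]{CKN}.) Let $\widehat T$ be the passage time of the ordinary discrete-time frog model on $\Z^2$ with one frog per site. Let $\mu$ be its time constant in direction $e_1$. For each $\kappa>0$,
\[
P(\widehat T(\0,ne_1)\ge(\mu+\kappa)n)=\exp\big(-(\pi\kappa+o(1))\,n/\log n\big).
\]
\end{enumerate}

\begin{lemma}\label{lem:tail}
On $\Z^d$ with $d\ge3$, $P(\sigma>s)\le Ce^{-cs}$. On $\Z^2$, as $s\to\infty$,
\[
P(\sigma>s)\le\exp\big(-(\pi m-o(1))\,s/\log s\big).
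\]
\end{lemma}

\begin{proof}
Let $t$ be a large integer. Let $\F$ be generated by the percolation and by the first frog of each site, observed until the earlier of its first jump and time $1$. Given $\F$, these frogs continue as independent walks, each starting within distance one of its home.

\emph{Step 1: a path with gaps.} By Lemma \ref{lem:compare}(i) and Theorem \ref{thm:fpp}(i), with probability at least $1-e^{-t/(4d)}$ we have $T_J(B_n^c,\0)<t$ for all $n$. By compactness there is then a self-avoiding path $\dots,x_2,x_1,x_0=\0$, traversed towards $\0$, of $J$-cost at most $t$. Choose it $\F$-measurably. Call its steps of cost $1$ \emph{gaps}. There are at most $t$ gaps, and the other steps have total $\tau$-cost at most $t$.

\emph{Step 2: local repairs.} We claim that for neighbors $u,u'$,
\begin{equation}\label{eq:repair}
P(\text{no chain in $u+\Lambda_L$ from $u$ to $u'$ has finite cost}\mid\F)\le Ce^{-cL}.
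\end{equation}
For $d=2$ this follows from recurrence, so let $d\ge3$ and put $\Lambda=u+\Lambda_L$. Declare $u$ found. Run the first frogs of the found sites one at a time, each forever, and declare found all sites of $\Lambda$ that they visit. The first run finds at least $L$ sites.

By the standard Green function estimates, each run visits any given site of $\Lambda$ with conditional probability at least $cL^{2-d}$. Also, the number of sites of $\Lambda$ that it visits has second moment at most $CL^4$. So, while at most half of $\Lambda$ has been found, the Paley--Zygmund inequality shows that each run finds at least $cL^2$ new sites with conditional probability at least $c$.

If the procedure ends after exactly $j<|\Lambda|/2$ runs, then exactly $j$ sites were found. Thus $j\ge L$, and at most $j/(cL^2)$ of the runs found $cL^2$ new sites. For large $L$ this has probability at most $e^{-cj}$. On the other hand, the probability that at least $|\Lambda|/2$ runs occur and all miss $u'$ is at most $(1-cL^{2-d})^{|\Lambda|/2}\le e^{-cL^2}$. This proves \eqref{eq:repair}.

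\emph{Step 3: blocks.} Identify $v\in\Z^d$ with the block $Lv+[0,L)^d$. Call it \emph{good} if both of the following hold, and \emph{bad} otherwise:
\begin{itemize}
\item for every $u$ in the block and every neighbor $u'$ of $u$, some chain in $u+\Lambda_L$ from $u$ to $u'$ costs at most $K$;
\item the first frog of $Lv$ is within distance $K^2$ of $Lv$ at time $K$.
\end{itemize}
Given $\eta>0$, choose $L$ by \eqref{eq:repair}, and then $K\ge1$, so that $P(v\text{ is bad}\mid\F)\le\eta^{3^d}$. One $K$ works for every outcome of $\F$, since the relevant walks restart by time $1$ and have finitely many possible starting positions. Given $\F$, blocks with the same residue modulo $3$ are independent. So any $n$ given blocks are all bad with conditional probability at most $\eta^n$.

A \emph{bad cluster} is a $*$-connected component of bad blocks. For small $\eta$, all bad clusters are finite. A set \emph{encloses} $v$ if it meets every nearest-neighbor ray of blocks from $v$. A $*$-connected set of size $n$ that encloses $v$ comes within distance $n$ of $v$, so there are at most $A^n$ such sets, with $A=A(d)$.

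For a finite $\F$-measurable set $W$ of blocks, let $Z(W)$ be the total size of the bad clusters that enclose some block of $W$. Summing over families of disjoint $*$-connected sets gives
\begin{equation}\label{eq:peierls}
E[e^{4Z(W)}\mid\F]\le\exp\Big(|W|\sum_{n\ge1}(Ae^4\eta)^n\Big)\le2^{|W|}
\end{equation}
once $\eta$ is small enough. We now fix $\eta$, $L$ and $K$.

Call a block \emph{free} if no bad cluster encloses it. Suppose that $W$ lies in a hyperplane perpendicular to a coordinate axis. The lines through the blocks of $W$ parallel to this axis are disjoint, and a cluster enclosing a block meets its line. So at most $Z(W)$ blocks of $W$ are not free, and \eqref{eq:peierls} gives
\begin{equation}\label{eq:free}
P(\text{fewer than half of the blocks of $W$ are free})\le e^{-|W|}.
\end{equation}

\emph{Step 4: free blocks are reached quickly.} Work on the event of Step 1. For $\|v\|_1\le2t$, extend the path of Step 1 by a fixed shortest lattice path from $\0$ to $Lv$. Let $W_v$ consist of the blocks met by this extension and the blocks in which a gap starts. Then $|W_v|\le4t$. By \eqref{eq:peierls}, $Z(W_v)\le t$ except with conditional probability at most $e^{-t}$.

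Suppose that $v$ is free. Start the route at $x_n$, with $n$ so large that no bad cluster meeting $W_v$ encloses the block of $x_n$. Treat these clusters $\mathcal C$ in turn. If the current route visits $\mathcal C$, it is in a block of $\partial\mathcal C$ just before its first visit and just after its last. By (A), we can replace the part in between with a path inside the blocks of $\partial\mathcal C$. These blocks are good, so no new visit to a bad block is created. Finally, erase loops.

Each step of the resulting route either is a step from Step 1 that is not a gap, or starts in a good block belonging to $W_v$ or to one of the sets $\partial\mathcal C$. Hence
\[
T(x_n,Lv)\le t+KL^d\big(|W_v|+3^dZ(W_v)\big).
\]
Let $n\to\infty$ and take a union bound over $v$. There is a constant $C_1$ such that, with probability at least $1-Ce^{-ct}$,
\begin{equation}\label{eq:reached}
\sigma(Lv)\le C_1t\quad\text{for all free $v$ with }\|v\|_1\le2t.
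\end{equation}

\emph{Step 5: reaching the origin when $d\ge3$.} Let $N=\lceil\sqrt t\rceil$. Apply \eqref{eq:free} to the $N$ slices of $[1,N]^d$, each of which has at least $t$ blocks. With probability at least $1-Ne^{-t}$, this cube contains at least $t^{d/2}/2$ free blocks.

Condition on the percolation and all walks up to time $K$, which determine the free blocks. For each free $v$ in the cube, the first frog of $Lv$ is then within distance $C\sqrt t$ of $\0$. It visits $\0$ within a further time $t$ with probability at least $ct^{1-d/2}$, independently of the others. They all fail with probability at most $e^{-ct}$. With \eqref{eq:reached}, this gives $P(\sigma>C_1t+K+t)\le Ce^{-ct}$, as required.

\emph{Step 6: reaching the origin when $d=2$.} Fix $0<\eps<1$ and $\kappa>0$. Apply \eqref{eq:free} to $\{(j,0):t\le j\le(1+\eps)t\}$. With \eqref{eq:reached}, this shows that $\sigma(ne_1)\le C_1t$ for some $n\in[Lt,(1+\eps)Lt]$, except with probability exponentially small in $t$.

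The jump sequences of the frogs define $m$ independent discrete-time models, each with one frog per site. Use (B), symmetry and a union bound over $n$. Except with probability $\exp(-(\pi m\kappa L+o(1))t/\log t)$, every $n$ in this range admits a chain from $ne_1$ to $\0$ that uses at most $(\mu+\kappa)n$ jumps in total. Choose these chains using the jump sequences only. The holding times are independent of that choice, so each chain costs at most $(1+\eps)(\mu+\kappa)n$, except with exponentially small probability. Thus
\[
P\big(\sigma>[C_1+(1+\eps)^2(\mu+\kappa)L]\,t\big)\le\exp\big(-(\pi m\kappa L+o(1))\,t/\log t\big).
\]
Since $C_1$ and $L$ do not depend on $\kappa$ or $\eps$, the claim follows by taking $\kappa$ large and $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
By \eqref{eq:key}, $\mathcal T_n\le\zeta+\max_{x\in\Lambda_n}\sigma(x)$. Lemma \ref{lem:tail}, a union bound and the Borel--Cantelli lemma give the upper bounds along $n=2^k$. They extend to all $n$ by monotonicity. For $d\ge3$, the constant obtained with $m=1$ works for all $m$.

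For the lower bounds we find a site that would remain unvisited even if all other frogs were awake from the start. Let $a_t(z)$ be the probability that a walk from $z$ visits $\0$ by time $t$. The sum $\bar a(t)=\sum_za_t(z)$ is the expected range of a walk at time $t$. By \cite{DE}, it is asymptotic to $\gamma_dt$ for $d\ge3$ and to $\pi t/\log t$ for $d=2$. We claim that
\begin{equation}\label{eq:avoid}
\prod_{z\ne\0}(1-a_t(z))=e^{-(1+o(1))\bar a(t)}.
\end{equation}
For $d\ge3$ this holds because $a_t(z)\le a_\infty(z)<1$ for $z\ne\0$, and $a_\infty(z)\to0$ as $z\to\infty$.

For $d=2$, let $\Gamma_t(z)$ be the expected time that a walk from $\0$ spends at $z$ during $[0,t]$. The Markov property gives $a_t(z)\le\Gamma_{2t}(z)/\Gamma_t(\0)$. The local limit theorem gives $\Gamma_t(\0)\sim\pi^{-1}\log t$ and $\sum_z\Gamma_{2t}(z)^2\le Ct$, so $\sum_za_t(z)^2=o(\bar a(t))$. If $|z|\ge t^{1/3}$, times before $t^{3/5}$ contribute $o(1)$ to $\Gamma_{2t}(z)$, so $a_t(z)\le2/5+o(1)$. For the remaining $O(t^{2/3})$ sites $z\ne\0$, considering one nonzero coordinate gives $1-a_t(z)\ge ct^{-1/2}$. Taking logarithms now proves \eqref{eq:avoid}.

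Fix $0<\eps<1/3$ and choose $t_n$ with $m\bar a(t_n)=(1-3\eps)d\log n$. Take at least $cn^{d(1-\eps)}$ sites of $\Lambda_n\setminus\{\0\}$ at mutual distances greater than $3n^\eps$. For each such $x$, consider the event that all edges at $x$ are closed and that no walk from another site within distance $n^\eps$ visits $x$ by time $t_n$. These events are independent. By \eqref{eq:avoid}, each has probability at least $n^{-d(1-2\eps)}$ for large $n$. So the probability that none occurs is at most $\exp(-cn^{d\eps})$.

The probability that some $x\in\Lambda_n$ is visited by time $t_n$ by a walk from farther than $n^\eps$ is at most
\[
Cn^d\sum_{j>n^\eps}j^{d-1}P(\mathrm{Poisson}(t_n)\ge j).
\]
Both bounds are summable in $n$. Hence $\mathcal T_n\ge t_n$ for all large $n$, almost surely. Let $\eps\downarrow0$.
\end{proof}

\section{Critical first passage percolation in any dimension}\label{sec:fpp}

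A superscript $S$ on $D$ or $\rho$ means that only paths avoiding the set $S$ are allowed.

\begin{proof}[Proof of Theorem \ref{thm:fpp}(i)]
For a finite set $S\ni\0$, let
\[
\varphi_p(S)=p\sum_{xy}P_p(\0\to x\text{ within }S),
\]
where the sum is over edges leading from $x\in S$ to $y\notin S$. We recall from \cite{DT} that $\varphi_{p_c}(S)\ge1$, with a proof that also covers the oriented case.

Let $\mathcal C$ be the set reached from $\0$ by open paths within $S$. An open ray from $\0$ leaves $\mathcal C$ for the last time along an edge $xy$ with $y\notin S$, and then avoids $\mathcal C$. Conditioning on $\mathcal C$ gives $\theta(p)\le\varphi_p(S)\theta(p)$. So $\varphi_p(S)\ge1$ for $p>p_c$, and by continuity also for $p=p_c$.

Fix $n$. Let $S_t=\{x:D(x,B_n^c)>t\}\subseteq B_n$ and $u(t)=P(\0\in S_t)$. For $S\subseteq B_n$, we have $S_t=S$ exactly when
\begin{itemize}
\item $D^S(y,B_n^c)\le t$ for all $y\notin S$, and
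\item $t_{xy}>t-D^S(y,B_n^c)$ for all edges from $x\in S$ to $y\notin S$.
\end{itemize}
These conditions are necessary because an optimal path from $y\notin S_t$ avoids $S_t$. They are sufficient, as one sees from the last exit of a path from $S$.

Let $\0\in S$, and condition on $S_t=S$ and on the weights of the edges not meeting $S$. The edges within $S$ keep their original law. By lack of memory, the excesses $t_{xy}-(t-D^S(y,B_n^c))$ on the edges leaving $S$ are independent mean-one exponentials, independent also of the edges within $S$.

Let $N$ count the edges $xy$ leaving $S$ for which a zero-weight path within $S$ leads from $\0$ to $x$. Its conditional mean is $\varphi_{p_c}(S)/p_c\ge1$. If one of these edges has excess at most $\delta$, then $\0\notin S_{t+\delta}$. This has conditional probability $E[1-e^{-\delta N}]\ge\delta-o(\delta)$. There are finitely many sets $S$, so
\[
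u(t+\delta)\le(1-\delta+o(\delta))\,u(t)\qquad\text{as }\delta\downarrow0.
\]
While $u$ is positive, $\log u$ is thus nonincreasing with derivative at most $-1$ almost everywhere. Hence $u(t)\le e^{-t}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}(ii)]
Choose an integer $k\ge1$ with $|B_n|\le Cn^k$ for all $n\ge1$. Let $V_\eps=\{x:\rho(x)<\eps\}$, and for $j=2,3$ define
\[
\delta_j=\lim_{\eps\downarrow0}\ \sup_{x_1,\dots,x_j\in V_\eps}\ \min_{i\ne i'}D(x_i,x_{i'}),
\]
with $\sup\emptyset=0$. These variables are invariant under automorphisms, so they are almost surely constant. Along a ray of finite time, $\rho$ tends to zero. Following nearly optimal rays from $x$ and $y$ therefore gives
\[
D(x,y)\le\rho(x)+\rho(y)+\delta_2.
\]
We show first that $\delta_3=0$, and then that $\delta_2=0$.

\emph{Step 1: forks.} Suppose that $\delta_3>0$, and fix $\eps>0$ with $(4k+4)\eps<\delta_3$. Call a ball $Q$ of radius $R$ a \emph{fork} if
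\begin{enumerate}[(a)]
\item all edges within $Q$ have weight zero, and
\item there are three edges $u_iv_i$ with $u_i\in Q$ and $v_i\notin Q$ such that
\[
t_{u_iv_i}+\rho^Q(v_i)<\eps,\qquad D^Q(v_i,v_{i'})>(4k+2)\eps\quad(i\ne i').
\]
\end{enumerate}
For large $R$, with positive probability $B_R$ contains three points of $V_\eps$ at mutual $D$-distances greater than $(4k+4)\eps$. Take a ray of time less than $\eps$ from each. Their last exits from $B_R$ satisfy (b). Condition (b) does not involve the edges within $Q$, and (a) has positive probability. So we can fix $R$ such that each ball of radius $R$ is a fork with the same positive probability.

\emph{Step 2: counting forks.} Call the sites of $B_n\setminus B_{n-1}$ \emph{terminals}, and let $N$ be their number. We claim that any family of disjoint forks contained in $B_{n-1}$ has at most $N^{1+1/k}$ members.

In the graph induced on $B_n$, contract each fork of the family to a vertex. Call the resulting weighted graph $H$, and its passage time $D_H$. For each fork $Q$, follow three rays provided by (b) until they first reach terminals $a_1,a_2,a_3$. Then, for $i\ne i'$:
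\begin{itemize}
\item $D_H(a_i,a_{i'})<2\eps$;
\item every path in $H$ from $a_i$ to $a_{i'}$ of time at most $4k\eps$ passes through $Q$.
\end{itemize}
To see the second property, note that by (a) a path in $H$ avoiding $Q$ lifts to a path in $G$ of the same time avoiding $Q$. This would contradict (b).

Let $U$ initially be the set of all terminals, and repeat the following round until $U$ is empty. Choose $a\in U$ and put $U_j=\{a'\in U:D_H(a,a')\le2j\eps\}$. Since $|U_0|\ge1$ and $|U_k|\le N$, some $0\le j<k$ satisfies
\[
|U_{j+1}|\le N^{1/k}|U_j|.
\]
In a shortest-path tree of $H$ rooted at $a$, keep the paths from $a$ to $U_{j+1}$. All leaves of the resulting tree lie in $U_{j+1}$, so it has at most $|U_{j+1}|$ vertices of degree three or more. Every path in it has time at most $4k\eps$. End the round by deleting $U_j$ from $U$.

Given a fork $Q$, consider the first round in which one of its three terminals is deleted. By the first property, all three lie in that round's $U_{j+1}$. By the second, the three tree paths between them all pass through $Q$. So $Q$ has degree at least three in that round's tree. The deleted sets partition the terminals, so summing over rounds bounds the number of forks by $N^{1/k}\cdot N$, as claimed.

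For large $n$, the ball $B_{n-1}$ contains at least $c|B_n|$ disjoint balls of radius $R$, because the degree is bounded. Apply the claim to those that are forks and take expectations. This gives
\[
|B_n|-|B_{n-1}|\ge c|B_n|^{k/(k+1)}.
\]
The increments of $|B_n|^{1/(k+1)}$ are then bounded below, so $|B_n|\ge cn^{k+1}$. This contradicts the choice of $k$. Hence $\delta_3=0$.

\emph{Step 3: excluding two points at infinity.} Fix $\eta>0$. Since $\delta_3=0$, there is $0<\eps<\eta$ such that, with positive probability, $V_\eps$ contains no three points at mutual $D$-distances greater than $\eta$. On this event, $V_\eps$ lies within $D$-distance $\eta$ of a set of at most two points. So for a large ball $Q$, the event
\[
\{D(x,Q)\le\eta\text{ for every $x\notin Q$ with }\rho^Q(x)<\eps\}
\]
has positive probability. It does not involve the edges within $Q$. With positive probability, then, it occurs and all these edges have weight zero.

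In that case every $x\in V_\eps$ satisfies $D(x,Q)\le\eta$. Indeed, a ray from $x$ of time less than $\eps$ either meets $Q$ or shows that $\rho^Q(x)<\eps$. Thus $\delta_2\le2\eta$ with positive probability. Since $\delta_2$ is constant and $\eta$ is arbitrary, $\delta_2=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991).
\bibitem{AMP} O.~Alves, F.~Machado and S.~Popov, The shape theorem for the frog model, \emph{Ann. Appl. Probab.} 12 (2002).
\bibitem{AP} P.~Antal and A.~Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996).
\bibitem{Awe} B.~Awerbuch, Complexity of network synchronization, \emph{J. ACM} 32 (1985).
\bibitem{BMF} E.~Beckman, E.~Dinan, R.~Durrett, R.~Huo and M.~Junge, Asymptotic behavior of the Brownian frog model, \emph{Electron. J. Probab.} 23 (2018).
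\bibitem{BFHM} I.~Benjamini, L.~R.~Fontes, J.~Hermon and F.~Machado, On an epidemic model on finite graphs, \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{BK} R.~Burton and M.~Keane, Density and uniqueness in percolation, \emph{Comm. Math. Phys.} 121 (1989).
\bibitem{CKN} V.~H.~Can, N.~Kubota and S.~Nakajima, Upper tail large deviation for the first passage time in the frog model on $\Z^d$ with $d\ge2$, arXiv:2610.14678 (2026).
\bibitem{DLW} M.~Damron, W.-K.~Lam and X.~Wang, Asymptotics for 2D critical first passage percolation, \emph{Ann. Probab.} 45 (2017).
\bibitem{DT} H.~Duminil-Copin and V.~Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016).
\bibitem{Dur} R.~Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} 12 (1984).
\bibitem{DE} A.~Dvoretzky and P.~Erd\H{o}s, Some problems on random walk in space, \emph{Proc. Second Berkeley Symposium} (1951).
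\bibitem{FH} R.~Fitzner and R.~van der Hofstad, Mean-field behavior for nearest-neighbor percolation in $d>10$, \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Junge} M.~Junge, Critical percolation and $A+B\to2A$ dynamics, arXiv:1906.00988 (2019).
\bibitem{KL} J.~Komj\'athy and B.~Lodewijks, Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs, arXiv:1803.04897 (2018).
\bibitem{Kuu} K.~Kuulasmaa, The spatial general epidemic and locally dependent random graphs, \emph{J. Appl. Probab.} 19 (1982).
\bibitem{McD} C.~McDiarmid, General percolation and random graphs, \emph{Adv. Appl. Probab.} 13 (1981).
\bibitem{MK} C.~M\"onch and A.~Klippel, Critical-curve regularity for finite-lifespan frog models via local-to-global comparisons, arXiv:2609.29699 (2026).
\bibitem{OAI} OpenAI, No percolation at criticality on quasi-transitive graphs, preprint, github.com/openai/math (2026).
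\bibitem{RS} A.~Ram\'irez and V.~Sidoravicius, Asymptotic behavior of a stochastic combustion growth process, \emph{J. Eur. Math. Soc.} 6 (2004).
\bibitem{Timar} \'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem{Zhang} Y.~Zhang, Double behavior of critical first-passage percolation, in \emph{Perplexing Problems in Probability}, Birkh\"auser (1999).
\end{thebibliography}

\end{document}
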